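\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\mathbf s}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\bra}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{\Large\bf The sharp range of small data scattering\\ for nonlinear quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small {\bf Abstract.}
We determine when small data scatter for one dimensional quantum walks whose coin differs from a constant one by $O(|u|^{2m})$.
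For $1\le q\le2$, small $l^q$ data scatter for every such coin if and only if $m\ge 3q/2$ and $m>3/2$.
Sufficiency comes from a Strichartz estimate for $l^q$ data and needs no regularity of the coin.
For necessity, we construct exact small traveling solitons when $m<3q/2$, and a continuous coin with $m=3/2$ for which arbitrarily small data supported at one site produce a soliton.}

\section{Introduction}

Our subject is a quantum walk (QW) on $\Z$ whose coin reacts to the state of the walker.
The state space is $\mathcal H=l^2(\Z;\C^2)$ and the shift is $(Su)(x)=(u_1(x+1),u_2(x-1))^T$.
Fix
\[
C_0=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad |a|^2+|b|^2=1,\quad 0<|a|<1,
\]
and let $U_0=SC_0$.
We write $\s(z)=(|z_1|^2,|z_2|^2)$ for $z\in\C^2$, and $|s|=s_1+s_2$ for $s\in[0,\infty)^2$.
A map $C_N:[0,\infty)^2\to U(2)$, called the nonlinear coin, defines the nonlinear quantum walk (NLQW)
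\begin{equation}\label{nlqw}
u(t+1)=U_0\hat C_Nu(t),\qquad (\hat C_Nu)(x)=C_N(\s(u(x)))\,u(x).
\end{equation}
The solution with $u(0)=u_0$ is denoted by $U(t)u_0$. Its $l^2$ norm is conserved.

\begin{definition}
The coin $C_N$ has \emph{order $m$} if, for some constant $c_N$,
\begin{equation}\label{order}
\|C_N(s)-I_2\|\le c_N|s|^m\qquad\text{for all }s.
\end{equation}
A solution \emph{scatters} if $U_0^{-t}U(t)u_0$ has a limit in $\mathcal H$ as $t\to\infty$.
\end{definition}

\begin{example}
The coin $\diag(e^{\im gs_1^m},e^{\im gs_2^m})$ has order $m$.
For $m=1$ it is the nonlinearity of the optical Galton board of Navarrete-Benlloch, P\'erez and Rold\'an \cite{NPR}.
The rotation by the angle $g|s|^m$, studied numerically in \cite{M1,M3}, also has order $m$.
\end{example}

Scattering for NLQW was established by Maeda, Sasaki, Segawa, A.~Suzuki and K.~Suzuki \cite[Theorem 1]{M1}, \cite{M2}.
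Besides \eqref{order}, they assume
\begin{equation}\label{deriv}
C_N\in C^1,\qquad \|\partial_{s_j}C_N(s)\|\le C|s|^{m-1},
\end{equation}
and they treat small $l^2$ data for $m=3$ and small $l^1$ data for $m=2$.
Related decay results are known for lattice equations in continuous time.
For the discrete Schr\"odinger equation on $\Z$ with nonlinearity $|u|^{2m}u$, Stefanov and Kevrekidis \cite{SK} treat small $l^2$ data for $m\ge3$ and small $l^{5/4}$ data for $m>2$.
For oscillator chains, Mielke and Patz \cite{MP} treat small localized data when the nonlinearity has degree above four, which corresponds to $m>3/2$.
To our knowledge, it was not known whether any of these exponents is optimal for NLQW.

Our main result identifies the whole range.

\begin{theorem}\label{thm:main}
Let $m>0$ and $1\le q\le2$. The following are equivalent.
\begin{enumerate}
\item For every continuous coin of order $m$, there is $\delta>0$ such that $U(t)u_0$ scatters whenever $\|u_0\|_{l^q}<\delta$.
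\item $m\ge 3q/2$ and $m>3/2$.
\end{enumerate}
\end{theorem}

We deduce it from three more precise statements.

\begin{theorem}[Scattering]\label{thm:scat}
Let $m>3/2$ and $q=\min(2,2m/3)$. Let $C_N$ be any coin of order $m$, not necessarily continuous.
There are $\delta,C>0$, depending only on $m$, $c_N$ and $|a|$, such that if $\|u_0\|_{l^q}<\delta$, then $U(t)u_0$ scatters and
$\|U(\cdot)u_0\|_{l^{4q}_{t,x}}\le C\|u_0\|_{l^q}$.
\end{theorem}

This contains both cases of \cite[Theorem 1]{M1} without the assumption \eqref{deriv}.
For $m=2$ it replaces $l^1$ by $l^{4/3}$.
Its restriction to $l^1$ data is the QW counterpart of \cite{MP}.

\begin{theorem}[Small solitons]\label{thm:sol}
Let $m>0$. There are compactly supported real functions $g_1,g_2$, smooth away from the origin and with
$|\partial^\alpha g_j(s)|\le C_\alpha|s|^{m-|\alpha|}$ for all $\alpha$, with the following property.
The NLQW with $C_N=\diag(e^{\im g_1},e^{\im g_2})$ has solutions $u^n$, $n\ge1$, such that
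\[
|u^n(t,x)|\asymp A_ne^{-\e_n|x-v_nt|}\qquad(A_n,\e_n>0,\ v_n\in\R),
\]
and $\|u^n(0)\|_{l^q}\to0$ for every $q>2m/3$.
\end{theorem}

Let $\delta_{1,0}\in\mathcal H$ be equal to $e_1=(1,0)^T$ at $x=0$ and to $0$ elsewhere.

\begin{theorem}[Solitons from one site]\label{thm:point}
There are a continuous coin with $\|C_N(s)-I_2\|\le|s|^{3/2}$ and positive numbers $\mu_n\to0$ such that
\[
\liminf_{t\to\infty}\|U(t)(\mu_n\delta_{1,0})\|_{l^\infty}>0\qquad\text{for all }n.
\]
\end{theorem}

A scattering solution tends to $0$ in $l^\infty$, by \eqref{disp} below.
The $l^q$ norms decrease in $q$, and a coin of order $3/2$ has every smaller order.
Hence Theorems \ref{thm:scat}--\ref{thm:point} imply Theorem \ref{thm:main}.
In particular, $m=3$ is optimal for $l^2$ data, although $m=2$ suffices for small $L^2$ data for the Schr\"odinger equation on $\R$.
Also, no localization of the data can relax the condition $m>3/2$.

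\begin{remark}
For $m>1$ the coin of Theorem \ref{thm:sol} satisfies \eqref{deriv}, with $m$ or any smaller exponent, and for $m>2$ it is $C^2$.
So Theorem \ref{thm:main} also holds in the smaller class of coins satisfying \eqref{deriv}, except possibly at the single point $(q,m)=(1,3/2)$.
We do not decide that point under \eqref{deriv}, because the coin of Theorem \ref{thm:point} is only shown to be continuous.
Our counterexamples are built for the purpose, and we make no claim about a given pure power coin outside the range of Theorem \ref{thm:scat}.
\end{remark}

The line $m=3q/2$ has a simple heuristic explanation.
At the maximal group velocity the dispersion is of third order, so a wave of height $A$ and width $1/\e$ can be held together when $A^{2m}\sim\e^3$.
Its $l^q$ norm is then $\e^{3/(2m)-1/q}$.
Solitary waves in this regime were studied by Yang and Akylas \cite{YA} for the third order Schr\"odinger equation, and by Pelinovsky and Rothos \cite{PR} for lattices.
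To obtain exact ones, we prescribe the profile and solve for the nonlinearity, an idea due to Flach, Zolotaryuk and Kladko \cite{FZK}.
The proof of Theorem \ref{thm:point} also uses a Lyapunov feedback, as in quantum control (see Mirrahimi \cite{Mi}).

Section 2 collects the linear estimates.
Theorems \ref{thm:scat}, \ref{thm:sol} and \ref{thm:point} are proved in sections 3, 4 and 5 respectively.
The appendix contains a convergence argument needed in section 5.

\section{Dispersive and Strichartz estimates}

We begin by normalizing $C_0$. Put $c=|a|$, $d=|b|$ and
\[
H=\begin{pmatrix}c&d\\d&-c\end{pmatrix}.
\]
There are diagonal unitary matrices with $C_0=\Delta_1H\Delta_2$.
Write $\Delta_2\Delta_1=\diag(e^{\im(\Omega-k)},e^{\im(\Omega+k)})$.
The substitution $u=e^{\im(\Omega t+kx)}\Delta_2^{-1}\tilde u$ replaces $C_0$ by $H$ and $C_N$ by $\Delta_2C_N\Delta_2^{-1}$.
It preserves $\s(u)$, scattering and diagonal coins, and it changes $\delta_{1,0}$ only by a constant phase.
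So from now on $U_0=SH$.

Let $\hat u(\xi)=\sum_xe^{-\im x\xi}u(x)$ for $\xi\in\T=\R/2\pi\Z$, which we identify with $[-\pi,\pi]$.
The symbol $\diag(e^{\im\xi},e^{-\im\xi})H$ of $U_0$ has trace $2\im c\sin\xi$ and determinant $-1$. It therefore equals
\[
e^{\im\omega(\xi)}P_+(\xi)-e^{-\im\omega(\xi)}P_-(\xi),\qquad\omega(\xi)=\arcsin(c\sin\xi),
\]
with smooth complementary orthogonal projections satisfying $P_\pm(\xi+\pi)=P_\mp(\xi)$.
We have $P_\pm(0)=e_\pm e_\pm^T$, where $e_\pm$ are real unit vectors with $He_\pm=\pm e_\pm$. Their entries are nonzero.
Moreover, with $\beta_0=cd^2/2$ and some $c_0>0$,
\begin{equation}\label{omega}
\omega(\xi)=c\xi-\beta_0\xi^3/3+O(\xi^5),\qquad c-\omega'(\xi)\ge2c_0\xi^2\quad(|\xi|\le\pi).
\end{equation}
The operator $U_0^t$ is the convolution with
\begin{equation}\label{kernel}
K(t,x)=\frac{1+(-1)^{x+t}}{2\pi}\int_\T e^{\im(x\xi+t\omega(\xi))}P_+(\xi)\,d\xi.
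\end{equation}
We write $x\equiv t$ when $x-t$ is even.

We use two known estimates, the dispersive estimate and the improved decay estimate of \cite[Section 2]{M2}, which go back to \cite{ST} and \cite{MP}:
\begin{equation}\label{disp}
\|K(t)\|_{l^\infty}\le C\bra{t}^{-1/3},\qquad\|K(t)\|_{l^{4,\infty}}\le C\bra{t}^{-1/4}.
\end{equation}
Here $l^{p,\infty}$ is the weak $l^p$ space and $\bra t=(1+t^2)^{1/2}$.
Both hold for all $t\in\Z$, since $K(-t,x)=K(t,-x)^*$.
They give the following estimates, whose exponents are non-admissible for $q<2$, in the spirit of Kato \cite{Ka2}.

\begin{lemma}[Strichartz estimate]\label{lem:stz}
Let $1<q\le2$, $r=4q$ and $\tilde r=4q/(3q+1)$. Then
\begin{gather}
\|U_0^tu_0\|_{l^r_{t,x}}\le C\|u_0\|_{l^q},\label{stz1}\\
\Big\|\sum_{\tau<t}U_0^{t-\tau}F(\tau)\Big\|_{l^r_{t,x}}+\Big\|\sum_\tau U_0^{-\tau}F(\tau)\Big\|_{l^2}\le C\|F\|_{l^{\tilde r}_{t,x}}.\label{stz2}
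\end{gather}
\end{lemma}

\begin{proof}
We have $1<\tilde r\le8/7$ and $1+1/r=1/4+1/\tilde r$.
The weak Young inequality $l^{4,\infty}*l^{\tilde r}\subset l^r$ (see \cite[Section 1.4]{Gr}), applied first in $x$ and then in $t$, gives
\[
\Big\|\sum_\tau\|U_0^{t-\tau}F(\tau)\|_{l^r_x}\Big\|_{l^r_t}
\le C\Big\|\sum_\tau\bra{t-\tau}^{-1/4}\|F(\tau)\|_{l^{\tilde r}_x}\Big\|_{l^r_t}\le C\|F\|_{l^{\tilde r}_{t,x}}.
\]
This bounds the first term of \eqref{stz2}.
For $q=2$ the exponents $8$ and $8/7$ are dual, so expanding the square gives $\|\sum_\tau U_0^{-\tau}F(\tau)\|_{l^2}\le C\|F\|_{l^{8/7}_{t,x}}$.
This completes \eqref{stz2} for every $q$, and by duality it proves \eqref{stz1} for $q=2$.

Let $1<q<2$, so that $4<r<8$. Consider the sublinear map $(\mathcal Tu_0)(t)=\|U_0^tu_0\|_{l^r}$.
By \eqref{disp},
\[
\|K(t)\|_{l^r}^r\le C\|K(t)\|_{l^\infty}^{r-4}\|K(t)\|_{l^{4,\infty}}^4\le C\bra t^{-(r-1)/3}.
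\]
Hence $\mathcal T:l^1\to l^{p_1,\infty}$ with $3/p_1=1-1/r$.
H\"older's inequality between $l^8_{t,x}$ and $l^\infty_tl^2_x$ gives $\mathcal T:l^2\to l^{p_2}$ with $3/p_2=1/2-1/r$.
Since $p_1\ge1$, $p_2\ge2$ and $p_1\ne p_2$, the Marcinkiewicz theorem gives $\mathcal T:l^q\to l^p$ with $3/p=1/q-1/r$, that is, $p=r$.
\end{proof}

The remaining estimates are used only for Theorem \ref{thm:point}.
Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
For $0<\lambda\le1/2$, let $\Pi_\lambda$ be the Fourier multiplier
\[
\chi(\xi/\lambda)P_+(\xi)+\chi((\xi-\pi)/\lambda)P_-(\xi),
\]
where $\xi-\pi$ is taken modulo $2\pi$.
It selects the waves whose velocity is close to $-c$.
We have $0\le\Pi_\lambda\le1$ on $\mathcal H$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{bern}
\|\Pi_\lambda f\|_{l^\infty}\le C\lambda^{1/2}\|\Pi_\lambda f\|_{l^2}.
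\end{equation}

\begin{lemma}\label{lem:ns}
For $t\ge1$, the kernel $K^\lambda$ of $(1-\Pi_\lambda)U_0^t$ satisfies $|K^\lambda(t,x)|\le Ct^{-1/3}$, and
\[
|K^\lambda(t,x)|\le C\lambda^{-5}t^{-2}\qquad\text{if }x+ct\le c_0\lambda^2t.
\]
\end{lemma}

\begin{proof}
The kernel of $\Pi_\lambda$ is $O(\lambda\bra{\lambda x}^{-2})$, so the first bound follows from \eqref{disp}.
The kernel $K^\lambda$ is \eqref{kernel} with the extra factor $1-\chi(\xi/\lambda)$.
For $\lambda\le|\xi|\le\pi$, the phase $\Phi=x\xi+t\omega$ satisfies $|\Phi'|\ge c_0t\xi^2$ by \eqref{omega}, while $|\Phi''|\le Ct|\xi|$ and $|\Phi'''|\le Ct$.
Two integrations by parts on $\T$ give the bound $C\int_{|\xi|\ge\lambda}(t|\xi|^3)^{-2}d\xi$.
\end{proof}

The next lemma comes from the Airy asymptotics at the front, which are known (see Sunada and Tate \cite{ST}). We include the short proof.

\begin{lemma}\label{lem:airy}
For $M>0$, the limits
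\[
L_\pm(M)=\lim_{t\to\infty}t\sum_{|x-ct|\le Mt^{1/3}}|\bra{K(t,x)e_1,e_\pm}|^4
\]
exist. We have $L_+(M)=0$, and $L_-(M)\to\infty$ as $M\to\infty$.
\end{lemma}

\begin{proof}
For $x\equiv t$, replacing $\xi$ by $\pi-\xi$ in \eqref{kernel} gives
\[
K(t,x)=\frac{(-1)^x}{\pi}\int_\T e^{\im(-x\xi+t\omega(\xi))}P_-(-\xi)\,d\xi.
\]
Put $x=ct+(\beta_0t)^{1/3}z$ with $z$ bounded, and $\xi=(\beta_0t)^{-1/3}\zeta$.
For large $\Lambda$, inserting $\chi(\zeta/\Lambda)$ changes the integral by $O(t^{-1/3}\Lambda^{-5})$, by the proof of Lemma \ref{lem:ns}.
Let $t\to\infty$ and then $\Lambda\to\infty$. By \eqref{omega},
\[
(-1)^x(\beta_0t)^{1/3}K(t,x)-2\Ai(z)\,e_-e_-^T\to0
\]
uniformly for bounded $z$.
Thus $L_+=0$, and $L_-(M)$ is a fixed positive multiple of $\int_{|z|\le M\beta_0^{-1/3}}\Ai^4$.
This is unbounded, because $\Ai(-z)=\pi^{-1/2}z^{-1/4}(\sin(\frac23z^{3/2}+\frac\pi4)+o(1))$ as $z\to\infty$.
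\end{proof}

\section{Scattering}

The solution is already defined by the recursion \eqref{nlqw}, so only an a priori bound is needed.
For this reason no derivative of the coin appears.

\begin{proof}[Proof of Theorem \ref{thm:scat}]
Let $\delta\le1$, $u(t)=U(t)u_0$ and $F=\hat C_Nu-u$.
Since $|u(t,x)|\le\|u_0\|_{l^2}\le1$ and $2m\ge3q$, we have $|F|\le c_N|u|^{3q+1}$.
Duhamel's formula reads
\begin{equation}\label{duh}
u(t)=U_0^tu_0+\sum_{\tau=0}^{t-1}U_0^{t-\tau}F(\tau).
\end{equation}
Take $r,\tilde r$ from Lemma \ref{lem:stz} and note that $(3q+1)\tilde r=r$.
Put $X_T=\|u\|_{l^r([0,T]\times\Z)}$ and $X_{-1}=0$. Then
\[
X_T\le C\|u_0\|_{l^q}+Cc_NX_{T-1}^{3q+1}.
\]
If $\delta$ is small, induction gives $X_T\le2C\|u_0\|_{l^q}$ for all $T$.
Hence $F\in l^{\tilde r}_{t,x}$.
Applying \eqref{stz2} to $F$ restricted to $T\le\tau\le T'$, we see that $\sum_\tau U_0^{-\tau}F(\tau)$ converges in $\mathcal H$.
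By \eqref{duh}, $u$ scatters.
\end{proof}

\section{Small solitons}

We first construct one soliton of each large width. Put $\vartheta(s)=(s_1-s_2)/(s_1+s_2)$.

\begin{lemma}\label{lem:sol}
There is $\sigma>0$ such that, for all small $\e>0$, there are real functions $G_{1,\e},G_{2,\e}\in C^\infty(\R)$ and a function $Q_\e(t,x)$ with the following properties.
Here $v=-c+\sigma\e^2$ and $Y=\e(x-vt)$, and all bounds are uniform in $\e$.
\begin{enumerate}
\item The $G_{j,\e}$ are supported in a fixed compact subset of $(0,\infty)$, and they are bounded together with each derivative.
\item $Q_\e$ solves \eqref{nlqw} with the coin
\[
\mathcal E_\e(s)=\diag\big(e^{\im\e^3G_{1,\e}(s_1)},e^{\im\e^3G_{2,\e}(s_2)}\big),
\]
and $\mathcal E_\e(\s(Q_\e))=I_2$ where $|Y|\ge2$.
\item $\s(Q_\e(t,x))$ is a function of $Y$, and $|Q_{\e,j}|\asymp e^{-|Y|}$ for $j=1,2$.
\item $\vartheta(\s(Q_\e))=c+O(\e)$. On each of the sets $Y\ge2$ and $Y\le-2$, it is a constant different from $c$.
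\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the intensities.}
Fix a smooth, even, positive function $\rho$ with $\rho''(0)<0$, $\rho'<0$ on $(0,\infty)$ and $\rho(Y)=e^{-2|Y|}$ for $|Y|\ge1$. Put
\[
s_1(Y)=\int_v^1\rho(Y+\e y)\,dy,\qquad s_2(Y)=\int_{-1}^v\rho(Y+\e y)\,dy.
\]
The sum $s_1+s_2$ is even in $Y$.
We allow small $\e$ of either sign, and then $s_j(-Y,\e)=s_j(Y,-\e)$. Define
\[
\Gamma(Y)=\frac{s_1(-Y)-c^2s_1(Y)-d^2s_2(Y)}{2cd\sqrt{s_1(Y)s_2(Y)}}.
\]
Both $\Gamma$ and $s_1/s_2$ are constant in $Y$ on each half line $\pm Y\ge5/4$.
So the expansions below are uniform in $Y$.

Regard $v$ for a moment as an independent variable.
At $\e=0$ we have $\Gamma=-dv/(c\sqrt{1-v^2})$. At $v=-c$ this has value $1$ and derivative $-1/(cd^2)$.
For $v=-c$, put $\ell=\e d^2\rho'/(2\rho)$. Up to $O(\e^2)$,
\begin{equation}\label{sexp}
\frac{s_1(\pm Y)}{\rho(Y)}=1+c\pm\ell,\qquad\frac{s_2(Y)}{\rho(Y)}=1-c-\ell.
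\end{equation}
Then the numerator and the denominator of $\Gamma$ both equal $\rho\,(2cd^2-2c^2\ell+O(\e^2))$.
Returning to $v=-c+\sigma\e^2$, we conclude that $\e^{-2}(1-\Gamma)$ is smooth in $(Y,\e)$.
At $\e=0$ it equals $\sigma/(cd^2)$ plus a bounded function independent of $\sigma$.
We fix $\sigma$ so large that $\e^{-2}(1-\Gamma)\ge1$ for small $\e$.
Since \eqref{sexp} remains valid up to $O(\e^2)$, we have $\vartheta=c+\ell+O(\e^2)$.
So 3 and 4 will hold once $|Q_{\e,j}|^2=s_j(Y)$.

\emph{Step 2: the action of $H$.}
Define the smooth functions
\[
\alpha=2\arcsin\Big(\e\sqrt{\frac{1-\Gamma}{2\e^2}}\Big),\qquad
\beta=\arg\big(c\sqrt{s_1}+d\sqrt{s_2}\,e^{\im\alpha}\big),\qquad
\phi=\begin{pmatrix}\sqrt{s_1}\\\sqrt{s_2}\,e^{\im\alpha}\end{pmatrix}.
\]
Then $\cos\alpha=\Gamma$, and both $\alpha$ and $\beta$ change sign under $(Y,\e)\mapsto(-Y,-\e)$.
Using $d\sqrt{1-c}=(1-c)\sqrt{1+c}$, we get
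\begin{equation}\label{ab}
\alpha=\e\alpha_1(Y)+O(\e^2),\qquad\beta=(1-c)\e\alpha_1(Y)+O(\e^2),
\end{equation}
where $\alpha_1$ is even. We claim that
\begin{equation}\label{refl}
H\phi(Y)=e^{\im\beta(Y)}\,\overline{\phi(-Y)}.
\end{equation}
Let $\zeta=H\phi(Y)$.
The definition of $\Gamma$ gives $|\zeta_1|^2=s_1(-Y)$, and then $|\zeta_2|^2=s_2(-Y)$ because $s_1+s_2$ is even.
So $\zeta=e^{\im\beta(Y)}(\sqrt{s_1(-Y)},\sqrt{s_2(-Y)}e^{-\im\alpha'})^T$ for some $\alpha'\in(-\pi,\pi]$.
Since $H\zeta=\phi(Y)$, we get $\cos\alpha'=\Gamma(-Y)$.
Since $H$ is real with determinant $-1$, it reverses the sign of ${\rm Im}(\bar\phi_1\phi_2)$, so $\alpha'$ has the sign of $\e$.
Thus $\alpha'=\alpha(-Y)$, which proves \eqref{refl}.
Applying $H$ to the complex conjugate of \eqref{refl} shows that $\beta$ is even in $Y$.

\emph{Step 3: the phases.}
Put $\Theta(Y)=-\int_0^Y\alpha_1$ and
\[
\theta_1=\Theta-\beta/2,\qquad\theta_2=\Theta+\alpha-\beta/2,\qquad\psi_j=\sqrt{s_j}\,e^{\im\theta_j}.
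\]
As $\Theta$ is odd and $\beta$ is even, \eqref{refl} becomes $H\psi(Y)=\overline{\psi(-Y)}$.
Let $W(t,x)=\psi(\e(x-vt))$, $h_1=v+1$ and $h_2=v-1$.
For $Y=\e(x-v(t+1))$ we obtain
\[
(U_0W(t))_j(x)=\overline{\psi_j(-Y-\e h_j)}.
\]
In the $j$-th component we use the variable $X=Y+\e h_j/2$.
The midpoint of the interval defining $s_j$ is $h_j/2$, so $s_j$ is even in $X$. Hence
\begin{equation}\label{Weq}
(U_0W(t))_j=e^{-\im V_j}W_j(t+1),\qquad V_j=\theta_j(X-\e h_j/2)+\theta_j(-X-\e h_j/2).
\end{equation}
The function $V_j$ is even in $X$, and it equals a constant $V_j^\infty$ for $|X|\ge3/2$.
It is odd in $\e$, because $\theta_j(-Y,-\e)=-\theta_j(Y,\e)$ and $h_j$ is even in $\e$.
By \eqref{ab}, the coefficients of $\e$ in $V_1$ and $V_2$ are $-(1-c)(\Theta'+\alpha_1)$ and $(1+c)(\Theta'+\alpha_1)$, and both vanish.
Therefore $\e^{-3}(V_j-V_j^\infty)$ is smooth in $(X,\e)$.

\emph{Step 4: the coin.}
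By Whitney's theorem \cite{Wh}, a smooth function of $(X,\e)$ which is even in $X$ is a smooth function of $(y,\e)$ with $y=X^2$.
By the choice of $\rho$, there is $y_0>0$ such that $\partial_ys_j$ is negative and bounded away from zero for $-y_0\le y\le4$ and small $\e$.
We cut off $\e^{-3}(V_j-V_j^\infty)$ in $-y_0<y<0$, express it as a function of $s_j$, and extend it by zero.
This gives $G_{j,\e}$ satisfying 1.
Since $s_j$ decreases for $X\ge2$, we have $V_j-V_j^\infty=\e^3G_{j,\e}(s_j)$ for all $X$.

Finally, choose $\Omega,k$ with $k-\Omega=V_1^\infty$ and $-k-\Omega=V_2^\infty$, and put
\[
Q_\e=e^{\im(\Omega t+kx)}\,\mathcal E_\e(\s(W))^{-1}W.
\]
Then $\s(Q_\e)=\s(W)$, and \eqref{Weq} gives 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
We choose $\e_n\le1/(n+1)$ inductively and put
\[
A_n=\big(\e_n^3\log(1/\e_n)\big)^{1/(2m)},\qquad u^n=A_nQ_{\e_n}.
\]
Suppose that $\e_1,\dots,\e_{n-1}$ are chosen.
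By Lemma \ref{lem:sol}.4, there is $\chi_n\in C_c^\infty((-1,1))$ which equals $1$ near $c$ and vanishes at the finitely many values taken by $\vartheta(\s(u^k))$, $k<n$, on $|Y|\ge2$. Put
\[
g_j^n(s)=\e_n^3\,G_{j,\e_n}(s_j/A_n^2)\,\chi_n(\vartheta(s)).
\]
With constants independent of $\e_n$, we have $|s|\asymp A_n^2$ on the support of $g^n_j$, and
\[
|\partial^\alpha g_j^n(s)|\le C_{n,\alpha}|s|^{m-|\alpha|}/\log(1/\e_n).
\]
So we can take $\e_n$ so small that the following hold.
\begin{itemize}
\item $|\partial^\alpha g_j^n(s)|\le|s|^{m-|\alpha|}$ for $|\alpha|\le n$.
\item $\chi_n(\vartheta(\s(u^n)))=1$ everywhere.
\item The supports of $g_1^n,g_2^n$ and the range of $\s(u^n)$ lie in a neighborhood of $0$ which, for each $k<n$, misses the supports of $g_1^k,g_2^k$ and the values of $\s(u^k)$ on $|Y|\le2$.
\end{itemize}
Then $g_j=\sum_ng_j^n$ satisfies the required bounds.
Along $u^n$, only the $n$-th term of this sum can be nonzero.
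Hence $u^n$ is a solution, by Lemma \ref{lem:sol}.2.
Finally, $\|u^n(0)\|_{l^q}\le CA_n\e_n^{-1/q}\to0$ if $q>2m/3$.
\end{proof}

\section{Soliton formation from one site}

To prove Theorem \ref{thm:point}, we first let the coin depend freely on $(t,x)$, and afterwards express it as a function of $\s(u)$.
The target is a soliton of Lemma \ref{lem:sol} restricted to one sublattice:
\begin{equation}\label{Q}
Q(t,x)=Z\e\,Q_\e(t,x-x_0)\,1_{x\equiv t},\qquad E(t,x)=\mathcal E_\e\big((Z\e)^{-2}\s(Q(t,x))\big),
\end{equation}
where $Z>0$ and $x_0\in\Z$.
The two sublattices do not interact, so $Q(t+1)=U_0(EQ)(t)$.

\begin{proposition}\label{prop}
Let $0<\eta\le1/2$. There are unitary matrices $D(t,x)$, a pair $Q,E$ as in \eqref{Q} with rational velocity $v$, and $\kappa>0$, such that the solution of
\[
u(t+1)=U_0(Du)(t),\qquad u(0)=\delta_{1,0},
\]
has the following properties.
\begin{enumerate}
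\item[\rm(i)] $\|D(t,x)-I_2\|\le2\eta|u(t,x)|^3$.
\item[\rm(ii)] The points $\s(u(t,x))$ with $u(t,x)\ne0$ are pairwise distinct, and none is a multiple of a value of $\s(Q)$.
\item[\rm(iii)] $\|u(t)-\kappa Q(t)\|_{l^\infty}\to0$ and $\sup_x\|D(t,x)-E(t,x)\|\to0$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $\Sigma'$ be the range of $\kappa^2\s(Q)$, and let $\Sigma$ be the union of $\Sigma'$ and the range of $\s(u)$.
Since $v$ is rational, $\Sigma'$ is countable and compact, and each of its points is attained at arbitrarily large times.
Define $\mathcal D:\Sigma\to U(2)$ by
\[
\mathcal D(\s(u(t,x)))=D(t,x),\qquad\mathcal D(\kappa^2\s(Q(t,x)))=E(t,x).
\]
This is consistent by (i), (ii) and \eqref{Q}, and $\mathcal D$ is continuous on $\Sigma'$.
Each $u(t)$ has finite support, so $t\to\infty$ along any sequence of distinct points $\s(u(t,x))$.
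By (iii), $\Sigma$ is compact, $\mathcal D$ is continuous on $\Sigma$, and the range of $\s(u)$ is dense in $\Sigma$.
By (i), $\|\mathcal D(s)-I_2\|\le2\eta|s|^{3/2}\le1$ on $\Sigma$.

Let $\Sigma_n,\mathcal D_n$ correspond to $\eta_n=2^{-n}$.
These sets are countable, so we can choose $\mu_n\in[2\eta_n^{1/3},3\eta_n^{1/3}]$ successively so that the sets $\mu_n^2\Sigma_n\setminus\{0\}$ are pairwise disjoint.
They form a locally finite family of closed subsets of $[0,\infty)^2\setminus\{0\}$.
On the $n$-th set, put $L(s)=|s|^{-3/2}\log\mathcal D_n(s/\mu_n^2)$, with the principal logarithm.
Then $L$ is continuous, with values in the closed unit ball of the anti-Hermitian matrices.
By Tietze's theorem, it extends to such a function on $[0,\infty)^2\setminus\{0\}$.
Put $C_N(s)=\exp(|s|^{3/2}L(s))$ and $C_N(0)=I_2$.
Then $\mu_n$ times the $n$-th solution of Proposition \ref{prop} solves \eqref{nlqw}, and (iii) gives the conclusion.
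\end{proof}

The idea for Proposition \ref{prop} is the following.
A coin of size $\eta|u|^3$ acts as a source of size $\eta|u|^4$.
By Lemma \ref{lem:airy}, the total source available at the right front $x\approx ct$, during times $t\sim1/\e$, is unbounded as $\e\to0$.
We use it to emit a left-moving wave close to $Q$, and later we trap that wave.

\subsection{Parameters and genericity}

We choose, in this order, a large $R$ depending only on $c$, a large $Z\ge R^3$, a large $M$, and a small $\e$ for which $v=-c+\sigma\e^2$ is rational.
Constants $C$ depend only on $c$. Constants $C'$ may also depend on $R$ and $Z$, but not on $M$ or $\e$.
The symbol $o(1)$ refers to $\e\to0$. Put
\[
x_0=\lfloor R/\e\rfloor,\qquad\lambda=R^2\e,\qquad\Pi=\Pi_\lambda,\qquad t_0=\lceil R^{-2}\e^{-3}\rceil,
\]
\[
I=\Z\cap[1/\e,R/(c\e)],\qquad J_t=\{x\equiv t:\ |x-x_0-vt|\le2/\e\}.
\]
By Lemma \ref{lem:sol}, $|Q|\le CZ\e\,e^{-\e|x-x_0-vt|}$ everywhere.
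On $J_t$ we have $|Q_1|,|Q_2|\ge Z\e/C$ and $\|E-I_2\|\le C\e^3$, and off $J_t$ we have $E=I_2$.
For $t\ge t_0$ we have $\e\lambda^2t\ge R^2$. So, for large $R$,
\begin{equation}\label{cone}
(R+4)/\e+\sigma\e^2t\le c_0\lambda^2t/4\qquad(t\ge t_0).
\end{equation}

The construction is recursive in $t$.
Given $u(t)$, we shall specify unitary matrices $\tilde D(t,x)$ with
\begin{equation}\label{size}
\|\tilde D(t,x)-I_2\|\le\eta|u(t,x)|^3.
\end{equation}
Wherever nothing is specified, $\tilde D=I_2$.
We then choose unitary $D(t,x)$ with $\|D-\tilde D\|\le\e^22^{-t}|u|^3$ so that (ii) holds up to time $t+1$.

This choice is possible.
As $D$ varies, the finitely many numbers $y_x=|(HDu)_1(t,x)|^2$ with $u(t,x)\ne0$ range independently over nondegenerate intervals.
With $y_x=0$ at the other sites,
\[
\s(u(t+1,x))=\big(y_{x+1},\ |u(t,x-1)|^2-y_{x-1}\big).
\]
Recall that the nonzero values of $\s(Q)$ have two positive entries.
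So each of the countably many coincidences forbidden by (ii) confines $(y_x)$ to a proper affine subspace, and almost every choice works.

Thus (i) and (ii) follow from \eqref{size}.
The error $F_3=(D-\tilde D)u$ satisfies $\|F_3(t)\|_{l^2}\le\e^22^{-t}$.

\subsection{Emission of the wave}

Write $u^\pm=\bra{u,e_\pm}$, the inner product being linear in the first variable. For $t\in I$ put
\begin{gather*}
\gamma(t)=\sum_{2ct\le y<2c(t+1)}\bra{Q(0,y),e_+},\\
\mathcal X_t=\{x:\ |x-ct|\le Mt^{1/3},\ |u^+(t,x)|\le|u^-(t,x)|\},\qquad N(t)=\sum_{x\in\mathcal X_t}|u^-(t,x)|^4.
\end{gather*}
Note that $|\gamma(t)|\le CZ\e$ and $\sum_t|\gamma(t)|\le CZ$.
For $t\in I$ and $x\in\mathcal X_t$, define
\[
\tilde D=e^B,\qquad B=\zeta\,e_+e_-^T-\bar\zeta\,e_-e_+^T,\qquad\zeta=\frac{\gamma(t)}{N(t)}|u^-|^2\,\overline{u^-}.
\]
Let $F_1=(e^B-I_2)u$ at these points and $F_1=0$ elsewhere.

\begin{lemma}\label{lem:emit}
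For large $M$ and small $\e$, we have $N(t)>|\gamma(t)|/\eta$ for all $t\in I$.
So $\tilde D$ is well defined and satisfies \eqref{size}. Moreover, $\sum_t\|F_1(t)\|_{l^2}=o(1)$ and
\begin{equation}\label{F1}
\|F_1(t)\|_{l^1}\le\sqrt2|\gamma(t)|,\qquad\Big|\sum_x\bra{F_1(t,x),e_+}-\gamma(t)\Big|\le C'\e|\gamma(t)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $t\in I$, and assume the bound on $N(\tau)$ for all $\tau\in I$ with $\tau<t$.
For such $\tau$ we have $|F_1|\le|\zeta||u|\le\sqrt2|\gamma||u^-|^4/N$, which gives the first bound of \eqref{F1}.
By Duhamel's formula and \eqref{disp}, for $\tau\in I$ with $\tau\le t$,
\[
\|u(\tau)-U_0^\tau\delta_{1,0}\|_{l^\infty}+\|u(\tau)\|_{l^\infty}\le C'\e^{1/3}.
\]
For $\tau<t$, \eqref{size} then gives $\|F_1(\tau)\|_{l^\infty}\le C'\e^{4/3}$, and hence $\|F_1(\tau)\|_{l^2}\le C'\e^{7/6}$.
Summing in $\tau$, we get $\|u(t)-U_0^t\delta_{1,0}\|_{l^2}\le C'\e^{1/6}$. By interpolation,
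\[
\|u(t)-U_0^t\delta_{1,0}\|_{l^4}\le C'\e^{1/4}.
\]
Now Lemma \ref{lem:airy} gives, for large $M$,
\[
tN(t)\ge t\sum_{|x-ct|\le Mt^{1/3}}\big(|u^-|^4-|u^+|^4\big)\ge\big(L_-(M)^{1/4}-C'\big)^4-C'-o(1).
\]
Since $t|\gamma(t)|\le C'$ and $C'$ does not depend on $M$, the induction closes when $M$ is large.
Finally, $\sum_x\bra{Bu,e_+}=\sum_x\zeta u^-=\gamma(t)$, while $\|e^B-I_2-B\|\le|\zeta|^2$ and $|\zeta|\le\eta|u|^3\le C'\e$.
This gives the second bound of \eqref{F1}.
\end{proof}

The discrepancy between the emitted wave and $Q$ is measured by
\[
f=\delta_{1,0}-Q(0)+\sum_{\tau\in I}U_0^{-\tau}F_1(\tau),\qquad r(t)=(1-\Pi)U_0^tf.
\]
Note that $\|r(t)\|_{l^2}\le\|f\|_{l^2}\le2$ for small $\e$.

\begin{lemma}\label{lem:f}
We have $\|\Pi f\|_{l^2}\le CZ\e^{1/2}R^{-2}$, and
\[
|r(t,x)|\le CZ\lambda^{-5}t^{-2}\qquad(t\ge t_0,\ x\in J_t).
\]
\end{lemma}

\begin{proof}
For $|\xi|\le2\lambda$,
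\[
P_+(\xi)\hat f(\xi)=P_+(\xi)\Big(e_1-\sum_ye^{-\im y\xi}Q(0,y)+\sum_{\tau\in I}\sum_xe^{-\im(x\xi+\tau\omega(\xi))}F_1(\tau,x)\Big).
\]
The absolute values of all terms add up to at most $CZ$.
So each of the following replacements costs $o(1)$:
$P_+(\xi)$ by $e_+e_+^T$;
$x\xi+\tau\omega(\xi)$ by $2c\tau\xi$;
and $y\xi$ by $2c\tau\xi$ when $2c\tau\le y<2c(\tau+1)$ with $\tau\in I$.
After them, the two sums cancel up to $o(1)$ by \eqref{F1}, except for some terms with $y\le2/\e+2$ or $y\ge2R/\e$.
Those terms contribute at most $CZe^{-R}$. Hence
\[
|P_+(\xi)\hat f(\xi)|\le1+CZe^{-R}+o(1)\le CZR^{-3}.
\]
Since $f$ is supported on even sites, $\hat f$ is $\pi$-periodic, and the same bound holds for $P_-\hat f$ near $\pi$.
Thus $\|\Pi f\|_{l^2}\le C\lambda^{1/2}ZR^{-3}$, which is the first claim.

Next, $r(t,x)$ is a sum of kernels $K^\lambda(t-\tau,x-y)$, with $\tau\le t/2$, applied to sources of total $l^1$ norm at most $CZ$.
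By \eqref{cone}, $x+ct\le c_0\lambda^2t/4$.
If $y+c\tau\ge-c_0\lambda^2t/4$, then $x-y+c(t-\tau)\le c_0\lambda^2(t-\tau)$, and Lemma \ref{lem:ns} gives the required bound.
The only other sources are the values $Q(0,y)$ with $y<-c_0\lambda^2t/4$.
They contribute at most $CZt^{-1/3}\exp(-c_0\e\lambda^2t/4)$.
Since $(\e\lambda^2t)^2\ge\lambda^3t$, this is at most $CZt^{-1/3}(\lambda^3t)^{-5/3}=CZ\lambda^{-5}t^{-2}$.
\end{proof}

\subsection{Trapping}

Put $w=u-Q$. We prove by induction on $t\ge t_0$ that
\begin{equation}\label{boot}
|w(t,x)|\le|Q(t,x)|/2\qquad(x\in J_t).
\end{equation}
When \eqref{boot} holds at time $t$, we define $\tilde D$ on $J_t$ as follows.
Let $\varphi(t,x)\in[0,\pi/6]$ be the angle between $u$ and $Q$ in $\C^2=\R^4$.
Rotate $u$ toward $Q$ by the angle $\e^3\varphi$ in the real plane which they span.
Let $T$ be the element of $SU(2)$ which maps $u$ to the rotated vector, and put $\tilde D=ET$.
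The matrix $T-I_2$ is a scalar multiple of a unitary matrix, so $\|T-I_2\|=|Tu-u|/|u|\le\e^3\varphi$.
Thus $\|\tilde D-I_2\|\le C\e^3$, while $|u|\ge Z\e/C$.
So \eqref{size} holds if $\eta Z^3$ is large, and this fixes $Z$.

We now have
\begin{equation}\label{weq}
w(t+1)=U_0(w+F_1+F_2+F_3)(t),
\end{equation}
where $F_2(t)$ is supported in $J_t$ and is given there by
\[
F_2=(I_2-E)Q\quad(t<t_0),\qquad F_2=E(T-I_2)u+(E-I_2)w\quad(t\ge t_0).
\]
In both cases $|F_2|\le CZ\e^4$, so
\begin{equation}\label{F2}
\|F_2(t)\|_{l^1}\le CZ\e^3,\qquad\|F_2(t)\|_{l^2}\le CZ\e^{7/2}.
\end{equation}
For $t\ge t_0$ and $x\in J_t$ we have $w+F_2=E(Tu-Q)$. The law of cosines gives
\begin{equation}\label{lyap}
|w+F_2|^2-|w|^2=-2|u||Q|\big(\cos((1-\e^3)\varphi)-\cos\varphi\big)\le-\e^3\varphi^2|Q|^2/C.
\end{equation}

Let $t\ge t_0$, and assume \eqref{boot} at all times in $[t_0,t)$. Put $h=w-r$.
By \eqref{weq},
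\begin{equation}\label{wduh}
w(t')=U_0^{t'}f+\sum_{\tau<t'}U_0^{t'-\tau}(F_2+F_3)(\tau)\qquad(t_0\le t'\le t).
\end{equation}

We first estimate $\Pi w$. By Lemma \ref{lem:f}, \eqref{F2} and \eqref{wduh},
\[
\|h(t_0)\|_{l^2}\le\|\Pi f\|_{l^2}+Ct_0Z\e^{7/2}+2\e^2\le CZ\e^{1/2}R^{-2}.
\]
For $t_0\le\tau<t$, \eqref{lyap} gives $\|h+F_2\|_{l^2}^2-\|h\|_{l^2}^2\le-2\,{\rm Re}\bra{r,F_2}$.
Since $h$ and $F_2$ are bounded in $l^2$ by an absolute constant, we get
\[
\|h(\tau+1)\|_{l^2}^2\le\|h(\tau)\|_{l^2}^2+CZ^2\e^3\lambda^{-5}\tau^{-2}+C\e^22^{-\tau}.
\]
The error terms add up to at most $CZ^2\e R^{-8}+C\e^2$.
Hence $\|h(t)\|_{l^2}\le CZ\e^{1/2}R^{-2}$.
Since $\|\Pi r(t)\|_{l^2}\le\|\Pi f\|_{l^2}$, \eqref{bern} yields
\begin{equation}\label{low}
\|\Pi w(t)\|_{l^\infty}\le CZ\e R^{-1}.
\end{equation}

We next estimate $(1-\Pi)w$ on $J_t$.
If $x\in J_t$, $y\in J_\tau$ and $n=t-\tau\ge t_0$, then \eqref{cone} gives $x-y+cn\le4/\e+\sigma\e^2n\le c_0\lambda^2n$.
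By \eqref{F2}, \eqref{wduh} and Lemmas \ref{lem:ns} and \ref{lem:f},
\begin{align*}
|(1-\Pi)w(t,x)|&\le CZ\lambda^{-5}t_0^{-2}+CZ\e^3\Big(\sum_{1\le n<t_0}n^{-1/3}+\sum_{n\ge t_0}\lambda^{-5}n^{-2}\Big)+2\e^2\\
&\le CZ\e\big(R^{-6}+R^{-4/3}+R^{-8}\big)+2\e^2.
\end{align*}
Together with \eqref{low}, this gives $|w|\le CZ\e/R\le C|Q|/R$ on $J_t$.
Since $C$ depends only on $c$, \eqref{boot} holds at time $t$ if $R$ is large.

The construction is therefore defined for all times, and it satisfies (i) and (ii) of Proposition \ref{prop}.
Property (iii) is proved in the appendix.

\appendix
\section{Proof of the convergence to the soliton}

All parameters are now fixed, constants may depend on them, and $t\ge t_0$.
By \eqref{weq} and \eqref{lyap},
\[
\|w(t+1)\|_{l^2}^2\le\|w(t)\|_{l^2}^2-\frac1C\sum_{x\in J_t}\varphi(t,x)^2+C2^{-t}.
\]
Hence $\|w(t)\|_{l^2}$ converges, and
\[
p(t)=\max_{J_t}\varphi(t,\cdot)+\max_{J_{t+1}}\varphi(t+1,\cdot)+2^{-t}
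\]
is square summable.
In particular, $\sup_x\|D-E\|\le Cp(t)\to0$.

On $J_t$ put $k=|u|/|Q|\in[1/2,3/2]$. Then $u=kQ+O(\varphi)$ and $Du=kEQ+O(p(t))$.
Applying $U_0$, we get for $x\in J_t$
\begin{align*}
u_1(t+1,x-1)&=k(t,x)Q_1(t+1,x-1)+O(p(t)),\\
u_2(t+1,x+1)&=k(t,x)Q_2(t+1,x+1)+O(p(t)).
\end{align*}
Both components of $Q$ are bounded below on $J_{t+1}$.
So $k(t+1,x\pm1)=k(t,x)+O(p(t))$ whenever $x\pm1\in J_{t+1}$.
The set $J_t\cup J_{t+1}$ consists of a bounded number of consecutive integers, which belong alternately to $J_t$ and $J_{t+1}$.
Therefore, with $\kappa(t)=k(t,\min J_t)$ and $z(t)=u(t)-\kappa(t)Q(t)$,
\[
|\kappa(t+1)-\kappa(t)|+\max_{J_t}|z(t,\cdot)|\le Cp(t).
\]
It follows that $z(t+1)=U_0(z+F+F_3)(t)$, where
\[
F=(\tilde D-E)u+(E-I_2)z+(\kappa(t)-\kappa(t+1))EQ
\]
satisfies $|F(t,x)|\le Cp(t)e^{-\e|x-vt|}$.

We show that $\|z(t)\|_{l^\infty}\to0$ by Kato's smoothing argument \cite{Ka1}.
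Let $n$ be the denominator of $v$, and put $F(t,x)=0$ for $x\notin\Z$. For $|\xi|\le\pi$,
\[
\sum_{t=t_1}^{t_2}e^{-\im t\omega(\xi)}\hat F(t,\xi)=\sum_{y\in n^{-1}\Z}e^{-\im y\xi}\sum_{t=t_1}^{t_2}e^{-\im t(\omega(\xi)+v\xi)}F(t,y+vt).
\]
On a compact interval where $\omega'+v\ne0$, we can take $\omega(\xi)+v\xi$ as the variable.
By Parseval's identity in $t$, the $L^2$ norm of the sum on that interval is at most $C(\sum_{t\ge t_1}p(t)^2)^{1/2}$.
So, with $g_t=U_0^{-t}z(t)$, the functions $P_+\hat g_t$ converge in $L^2$ on every such interval.
They are bounded in $L^2(\T)$, and $\omega'+v$ has finitely many zeros. Hence they converge in $L^1(\T)$.
Since $g_t$ is supported on even sites, $(P_-\hat g_t)(\xi)=(P_+\hat g_t)(\xi+\pi)$, so $\hat g_t$ itself converges in $L^1(\T)$.
For every finitely supported $g$, \eqref{disp} gives
\[
\|z(t)\|_{l^\infty}\le\|\hat g_t-\hat g\|_{L^1}+Ct^{-1/3}\|g\|_{l^1}.
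\]
Trigonometric polynomials are dense in $L^1(\T)$, so $\|z(t)\|_{l^\infty}\to0$.

Finally, $\|u(t)\|_{l^2}$ and $\|Q(t)\|_{l^2}$ are constant and $\|w(t)\|_{l^2}$ converges, so ${\rm Re}\bra{u(t),Q(t)}$ converges.
Since $Q(t)$ is bounded in $l^1$, we have $\bra{z(t),Q(t)}\to0$.
Hence $\kappa(t)$ converges to some $\kappa\in[1/2,3/2]$, and $\|u(t)-\kappa Q(t)\|_{l^\infty}\to0$.
This proves (iii) and completes the proof of Proposition \ref{prop}.\qed

\end{document}
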